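# Isochoric thermal conductivity of crystals of rotating molecules: growth with temperature without rotational correlations

Claude

*Autonomous unpublished manuscript*

The isochoric thermal conductivity $\Lambda$ of an orientationally disordered crystal is derived from the Kubo formula. The model is a classical harmonic lattice coupled to rigid linear rotors, with heat baths representing the remaining scattering. A lower bound on $\Lambda$ is proved for arbitrary intermolecular interaction and arbitrary translation-rotation coupling. For slow reorientation the bound is asymptotically exact, and correlations between molecules *reduce* the rotational thermal resistance. For weak coupling and rotation of any speed, $\Lambda$ is also found asymptotically exactly. It can grow with temperature, as fast as $T^2$, although the molecules are uncorrelated. Growth of the kind observed in $\beta$-N$_2$ therefore does not require a weakening of rotational correlations.

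**Introduction**

Phonons in a molecular crystal are scattered by one another and by the turning of the molecules. Once long-range orientational order is lost, the second process cannot be described by small oscillations. Its temperature dependence is best seen at constant volume.

Konstantinov, Manzhelii, Revyakin and Sagan [1] found that the isochoric conductivity of $\beta$-N$_2$ rises slightly on heating. Their model of phonons and «diffusive» modes accounts for saturation near a lower limit, but not for a rise. They ascribed the rise to a rotational resistance that falls as neighboring molecules become less correlated. The same qualitative explanation was given for SF$_6$, C$_6$H$_6$ and CCl$_4$ [2]. An increase of the sound velocity was proposed later as an alternative [3].

The closest calculations known to me are those of Yasuda [4] for methane and of Bauernfeind, Keller and Schröder [5] for KCN. Yasuda treated phonon scattering by rotational fluctuations perturbatively, in the single-mode relaxation-time approximation. The idea of a one-phonon rate determined by the rotational spectrum is taken from that work. Unified theories of crystals and glasses [6] start from oscillations about fixed equilibria. On the rigorous side, the conductivity of a lattice with heat baths is known in the harmonic case [7]. Nonlinear lattices have been studied through bounds and weak-coupling expansions [8–10].

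The present work calculates the rotational resistance without assuming a kinetic equation, a relaxation time or Matthiessen's rule, and determines the part played by correlations. Theorems 1 and 2 hold at strong coupling, beyond the reach of perturbation theory. Theorem 3 proves that the one-phonon rate gives the zero-frequency conductivity at weak coupling, and yields conditions for growth. No new measurements are reported.

**Calculation technique**

Consider $N$ linear molecules on a three-dimensional lattice, possibly with a basis, in a periodic box of volume $\mathcal V$. The Hamiltonian has the usual translation-rotation form [11]:

$$H=\tfrac12|p|^2+\tfrac12u\cdot\Phi u+\sum_i\frac{L_i^2}{2I}+U(n)-\sum_iQ_i\cdot(Du)_i. \tag{1}$$

Here $u,p$ are mass-weighted displacements and momenta, and $n_i,L_i$ are the axis and angular momentum of molecule $i$. The five quadrupole components $Q_i=Q(n_i)$ are normalized by $Q(n)\cdot Q(n')=5P_2(n\cdot n')$. The smooth potential $U$ contains the crystal field and the direct noncentral interaction.

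The quantities $\Phi=\Omega^2$, $D$ and $U$ are periodic and of finite range. At constant volume they do not depend on $T$. The elastic energy and $Du$ involve only displacement differences, and uniform translations are removed. The lattice is stable: $u\cdot\Phi u\ge c_0\sum|u_i-u_j|^2$, summed over neighbors, with $c_0>0$.

A mode $\kappa=(q,j)$ has frequency $\omega_\kappa$ and group velocity $v_\kappa$ along the heat flow. For almost every $q$ the branches are assumed distinct, each with a nonzero Hessian.

Two heat baths act on the system.

- The momentum of mode $\kappa$ feels Langevin friction $\gamma_\kappa$ and the matching noise. This represents phonon-phonon scattering. The function $\gamma_\kappa$ is even in $q$, continuous almost everywhere and bounded between positive constants. The corresponding matrix is denoted by $\gamma$.
- At rate $\nu\ge0$, each pair $(n_i,L_i)$ is redrawn from its Gibbs distribution conditional on all other variables. This is a strong-collision model in the spirit of [12].

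Let us measure energies in units of $k_BT$, dividing $u$, $p$ and $D$ by $\sqrt{k_BT}$, and put

$$x=\Omega u,\qquad d=D\Omega^{-1},\qquad h=dx,\qquad (d^{\mathsf T}d)_{\kappa\kappa}=T_\kappa/T. \tag{2}$$

Stability makes $d$ bounded. The coupling temperature $T_\kappa$ is independent of $T$. The ratio $T_\kappa/T$ is the Curie softening of $\omega_\kappa^2$ by free molecules.

The heat current is the Hamiltonian time derivative of $\sum_iR_ie_i$. Here $R_i$ is the site coordinate along the flow, and the local energy $e_i$ is written in terms of displacement differences. This gives

$$J=p\cdot(Ex+GQ)+J_U,\qquad G=[R,D^{\mathsf T}],\qquad \operatorname{Im}E_{\kappa\kappa}=-v_\kappa. \tag{3}$$

The matrix $E$ is bounded. The last relation holds because the antisymmetric part of $E\Omega$ is $\frac12[\Phi,R]$. The term $J_U$ is independent of $p$ and vanishes for $U=0$.

Let $\mathcal L=A+S$ be the generator of the motion. Its Hamiltonian part $A$ is antisymmetric in the Gibbs scalar product, and its bath part $S\le0$ is symmetric. The conductivity is defined by

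$$\Lambda=k_B\mathcal K/\mathcal V,\qquad \mathcal K=\langle J,(z-\mathcal L)^{-1}J\rangle, \tag{4}$$

with $N\to\infty$ and $z\to0^+$. The results apply to every limit point, in either order. Constants $C$ are independent of $N$, $z$ and the small parameter $\varepsilon$ used below.

Write $\|F\|^2=\langle F^2\rangle$ and $\|F\|_\pm^2=\langle F,(z-S)^{\pm1}F\rangle$. As in [9], $\mathcal K$ is estimated with trial functions. For any smooth $f$ of polynomial growth,

$$\mathcal K\ge\frac{\langle J,f\rangle^2}{\|f\|_+^2+\|Af\|_-^2}, \tag{5}$$

$$|\mathcal K-\langle J,f\rangle|\le\sqrt{\mathcal K}\,\bigl(\|J+\mathcal Lf\|_-+\sqrt z\,\|f\|\bigr). \tag{6}$$

Indeed, $\psi=(z-\mathcal L)^{-1}J$ and $\psi^*=(z-\mathcal L^*)^{-1}J$ satisfy $\|\psi\|_+^2=\|\psi^*\|_+^2=\mathcal K$. Both inequalities follow from the Schwarz inequality, applied to

$$\langle J,f\rangle=\langle\psi,(z-S+A)f\rangle,\qquad \mathcal K-\langle J,f\rangle=\langle\psi^*,J+\mathcal Lf-zf\rangle,$$

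and from $\langle f,Af\rangle=0$. All trial functions below have $\|f\|^2=O(N)$ at fixed $\varepsilon$, so the last term in (6) disappears.

If $F$ has zero average over $p$, then $\|F\|_-^2\le\|F\|^2/\gamma_{\min}$. If $U=0$ and $F$ has zero average over the rotors at fixed $u,p$, then $\|F\|_-^2\le\|F\|^2/\nu$.

**Results and discussion**

*A lower limit for arbitrary interactions.* Let $m_i$ and $\chi_i$ be the mean and covariance of $Q_i$ conditional on everything except molecule $i$. Define block-diagonal matrices by

$$\Theta_i=\langle\chi_i\rangle=\operatorname{Cov}Q_i-\operatorname{Cov}m_i,\qquad \Xi_i=\langle\dot Q_i\dot Q_i^{\mathsf T}\rangle,$$

where $\dot Q_i=AQ_i$.

**Theorem 1.** *For every $U$, $D$, $\gamma$, $\nu$ and $T$,*

$$\Lambda\ge\frac{k_B}{\mathcal V}\sum_\kappa\frac{v_\kappa^2}{\gamma_\kappa+\nu(d^{\mathsf T}\Theta d)_{\kappa\kappa}+(d^{\mathsf T}\Xi d)_{\kappa\kappa}/(\gamma_\kappa+\nu)}. \tag{7}$$

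*Proof.* Put $w=x-d^{\mathsf T}Q$. Completing the square in (1) shows that $w$ and $p$ are standard Gaussian vectors, independent of each other and of the rotors. Also $Ap=-\Omega w$ and $Aw=\Omega p-d^{\mathsf T}\dot Q$.

For a real function $\varphi_\kappa$ odd in $q$, let $K$ be the real antisymmetric matrix that multiplies mode $\kappa$ by $-i\varphi_\kappa$. Take $f=p\cdot Kw$. Then

$$\langle J,f\rangle=\operatorname{tr}E^{\mathsf T}K=\sum v_\kappa\varphi_\kappa,\qquad Af=-p\cdot Kd^{\mathsf T}\dot Q.$$

Since $f$ is linear in $p$ and in each $Q_i$,

$$\|f\|_+^2=\sum\varphi_\kappa^2\bigl[z+\gamma_\kappa+\nu(d^{\mathsf T}\Theta d)_{\kappa\kappa}\bigr].$$

The quantity $\dot Q_i$ is linear in $L_i$. Hence different $\dot Q_i$ are uncorrelated, and $p_\kappa\dot Q_i$ is an eigenfunction of $-S$ with eigenvalue $\gamma_\kappa+\nu$. Therefore

$$\|Af\|_-^2=\sum\varphi_\kappa^2\,\frac{(d^{\mathsf T}\Xi d)_{\kappa\kappa}}{z+\gamma_\kappa+\nu}.$$

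Insert these expressions in (5), and choose $\varphi_\kappa$ equal to $v_\kappa$ divided by the denominator in (7). ∎

Let $\varrho$ be the maximum of the one-molecule orientational density relative to the uniform density. Then $\Theta\le\varrho$ and $\Xi\le6\varrho k_BT/I$, so

$$\Lambda\ge\frac{k_B}{\mathcal V}\sum_\kappa v_\kappa^2\left[\gamma_\kappa+\varrho T_\kappa\left(\frac\nu T+\frac{6k_B}{I(\gamma_\kappa+\nu)}\right)\right]^{-1}. \tag{8}$$

No intermolecular correlation function appears here. For an isotropic one-molecule distribution, $\varrho=1$, and no correlations, however strong, can depress $\Lambda$ below this value.

*Slow reorientation at arbitrary coupling.* Let the molecules turn only by jumps ($I=\infty$). The crystal will be called disordered if the covariance matrices of the fields $Q_i$ and $\chi_i$ are bounded uniformly in $N$. In other words, their static structure factors remain finite.

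This holds for any $U$ and $D$ at sufficiently high $T$. At fixed $u$, the Dobrushin condition then gives summable covariances of local functions, uniformly in $h$ [13]. The remaining variance over $u$ is controlled by the Brascamp–Lieb inequality, stated in the proof of Theorem 3.

**Theorem 2.** *Let $I=\infty$, $\gamma=\varepsilon\hat\gamma$ and $\nu=\varepsilon\hat\nu$. For any fixed $U$, $D$ and $T$ at which the crystal is disordered, as $\varepsilon\to0$,*

$$\Lambda=(1+o(1))\,\frac{k_B}{\mathcal V}\sum_\kappa\frac{v_\kappa^2}{\gamma_\kappa+\nu(d^{\mathsf T}\Theta d)_{\kappa\kappa}}. \tag{9}$$

*Proof.* Pass to a subsequence of $N$ along which $\Theta$ converges, and take $f$ as in Theorem 1. Now $Af=0$ and $SQ_i=-\nu(Q_i-m_i)$. Consequently

$$r\equiv J+\mathcal Lf=p\cdot Bw+p\cdot\tilde GQ+Z\cdot Mp,$$

where

$$B=E-\gamma K-\nu Kd^{\mathsf T}\Theta d,\qquad \tilde G=Ed^{\mathsf T}+G,$$

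$$Z=Q-m+\Theta dw,\qquad M=\nu dK^{\mathsf T}.$$

The function $r$ does not depend on $\varepsilon$. The choice of $\varphi$ gives $\operatorname{Im}B_{\kappa\kappa}=0$.

The flow $A$ is harmonic motion of $(w,p)$ at frozen orientations. Put $r(t)=e^{tA}r$ and

$$\bar r=\frac1{2\tau}\int_{-\tau}^\tau r(t)\,dt,\qquad g=\frac12\int_{-\tau}^\tau\operatorname{sgn}(t)\Bigl(1-\frac{|t|}\tau\Bigr)r(t)\,dt.$$

Integration by parts gives $J+\mathcal L(f+g)=\bar r+Sg$. Since $\bar r$ is odd in $p$,

$$\|J+\mathcal L(f+g)\|_-^2\le2\|\bar r\|^2/\gamma_{\min}+2\langle g,-Sg\rangle. \tag{10}$$

First we show that $\langle r(t),-Sr(t)\rangle\le C\varepsilon N$. The $h$-derivatives of $m_i$ are cumulants of a bounded variable and so are bounded. Hence the $p$-gradient of $r(t)$ has mean square at most $CN$.

Redrawing $n_i$ changes $Q_i$ by a bounded vector $a$. It shifts $w(t)$, $p(t)$ and $h(t)$ by bounded operators applied to $a$. With $\xi=Mp$, the change in $r(t)$ consists of three parts:

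- a first-order term $a\cdot y_i$, where $\langle|y|^2\rangle\le CN$;
- a second-order remainder of at most $C+C\sum_j|b_{ji}|^2|\xi_j(t)|$, where $b_{ji}a$ is the shift of $h_j(t)$ and $\sum_j|b_{ji}|^2\le C$;
- finitely many terms of bounded mean square, from the explicit dependence of $Q_i$ and the neighboring $m_j$ on $n_i$.

The mean squares sum over $i$ to at most $CN$. Thus $\langle g,-Sg\rangle\le C\tau^2\varepsilon N$.

Next we show that $\|\bar r\|^2/N\to0$ as $\tau\to\infty$ after $N\to\infty$. Split $Z=\bar Z+F$, with $\bar Z=\langle Q-m\,|\,n\rangle$. Then

$$r=p\cdot Bw+p\cdot Y(n)+F\cdot\xi,\qquad Y=\tilde GQ+M^{\mathsf T}\bar Z.$$

(i) The form $p\cdot Bw$ is a sum of uncorrelated contributions from the pairs $\pm q$. Because $\operatorname{Im}B_{\kappa\kappa}=0$, each contribution oscillates at frequencies $\omega_j+\omega_{j'}$, or $\omega_j-\omega_{j'}$ with $j\ne j'$. These are nonzero almost everywhere, so the time average has squared norm $o(N)$.

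(ii) The variables $Q_i-m_i$ and $Q_j-m_j$ are uncorrelated unless $i=j$ or the two molecules interact through $U$. Together with the disorder assumption, this bounds $\operatorname{Cov}Y$. The time average of $p\cdot Y$ is $p\cdot\operatorname{sinc}(\Omega\tau)Y$. Its squared norm is at most

$$C\sum_\kappa\operatorname{sinc}^2(\omega_\kappa\tau)+|\operatorname{sinc}(\Omega\tau)\langle Y\rangle|^2.$$

This is $o(N)$, since $\langle Y\rangle$ involves only optical modes at $q=0$.

(iii) At fixed $n$, $F_i$ is a centered function of the Gaussian variable $X_i=(dw)_i$. Its derivative is $F_i'=\Theta_i-\chi_i$, and its second derivative is bounded. At equal times $\xi$ and $X$ are independent. Gaussian integration by parts gives, with component indices suppressed,

$$\begin{aligned}\langle\xi_iF_i\,\xi_j(t)F_j(t)|n\rangle={}&\langle\xi_i\xi_j(t)\rangle\langle F_iF_j(t)|n\rangle\\&+\langle\xi_iX_j(t)\rangle\langle X_i\xi_j(t)\rangle\langle F_i'F_j'(t)|n\rangle.\end{aligned}$$

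Let $\sigma_{ij}$ be the largest modulus of a covariance between $(\xi_i,X_i)$ and $(\xi_j(t),X_j(t))$. Put $\bar F_i'=\langle F_i'|n\rangle$. Taylor expansion in the cross-covariance of $X_i$ and $X_j(t)$ gives

$$\langle F_iF_j(t)|n\rangle=\bar F_i'\bar F_j'\langle X_iX_j(t)\rangle+O(\sigma_{ij}^2),\qquad \langle F_i'F_j'(t)|n\rangle=\bar F_i'\bar F_j'+O(\sigma_{ij}).$$

Let $\mu_{ij}$ be the largest modulus of an entry of $\langle\bar F_i'\bar F_j'\rangle$. The field $\bar F'$ has zero mean and covariance at most $\operatorname{Cov}\chi$, so $\sum_j\mu_{ij}^2\le C$. Also $\sum_j\sigma_{ij}^2\le C$, since all the matrices involved are bounded. The autocorrelation of $F\cdot\xi$ is therefore bounded by

$$C\sum_{ij}\sigma_{ij}^2(\mu_{ij}+\sigma_{ij})\le CN\max_{ij}\sigma_{ij}(t).$$

For $N\to\infty$ the covariances are integrals $\int a(q)e^{i(q\cdot R\pm\omega_jt)}d^3q$, with $a$ bounded and continuous almost everywhere. Approximate $a$ in $L^1$ by smooth amplitudes supported where $\omega_j$ is smooth and has a nonzero Hessian. For such amplitudes the integral tends to zero as $t\to\infty$, uniformly in $R$, by van der Corput's lemma [14]. Thus this time average is also $o(N)$.

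Taking $\tau$ large and then $\varepsilon$ small makes (10) $o(N/\varepsilon)$. Since $\langle J,g\rangle=O(\tau N)$, inequality (6) gives (9). ∎

The matrix $\nu\Theta_i$ is the initial decay rate of the *single-molecule* correlation function $\langle Q_i(t)Q_i^{\mathsf T}\rangle$. Once this rate is known, correlations between molecules drop out of (9) entirely.

At a given attempt rate and one-molecule distribution, correlations enter only through the subtracted term $\operatorname{Cov}m_i$. A molecule that is correlated with its surroundings changes less when it jumps, and so damps the phonons less. In this regime a loss of correlations *raises* the rotational resistance, which is the opposite of the trend assumed in [1,2].

*Fast rotation at weak coupling.* The rotation in $\beta$-N$_2$ is nearly free [1]. To examine this case, remove the direct interaction and restore the inertia. The quadrupole correlation function of a free rotor is

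$$c(t)=\frac14+\frac34\int_0^\infty\ell e^{-\ell^2/2}\cos\bigl(2\ell t\sqrt{k_BT/I}\bigr)\,d\ell.$$

**Theorem 3.** *Let $U=0$, $D=\sqrt\varepsilon\hat D$ and $\gamma=\varepsilon\hat\gamma$. For fixed $I$, $T$ and $\nu>0$, as $\varepsilon\to0$,*

$$\Lambda=(1+o(1))\,\frac{k_B}{\mathcal V}\sum_\kappa\frac{v_\kappa^2}{\gamma_\kappa+\Gamma_\kappa},\qquad \Gamma_\kappa=\frac{T_\kappa}T\,\omega_\kappa^2\int_0^\infty e^{-\nu t}c(t)\cos\omega_\kappa t\,dt. \tag{11}$$

*Proof.* Choose $\varphi_\kappa=v_\kappa/(\gamma_\kappa+\Gamma_\kappa)$. Here $\Gamma_\kappa\ge0$, because $c$ is a correlation function. Thus $\|K\|\le C/\varepsilon$, while $\|d\|,\|G\|\le C\sqrt\varepsilon$.

At fixed $u$ the rotors are independent. Let $\delta[\cdot]$ denote the deviation from the mean over them, so that $\delta Q=Q-m$.

The marginal density of $x$ is $e^{-W}$, with $\nabla W=y=x-d^{\mathsf T}m$. Its Hessian is $1-d^{\mathsf T}\chi d\ge\frac12$ for small $\varepsilon$. Under this condition the Brascamp–Lieb inequalities [15] give $\operatorname{Var}F\le2\langle|\nabla F|^2\rangle$. They also bound the centered moments of linear functions by those of a Gaussian with covariance 2.

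In addition, $\langle x\rangle=d^{\mathsf T}\langle Q\rangle$ is periodic, with squared length at most $C\varepsilon N$. Hence $\langle|(Mx)_i|^4\rangle\le C\|M\|^4$ for every periodic matrix $M$.

Let $Q_i(t)$ be $Q_i$ evolved by free rotation, and put

$$b(t)=d\Omega K(\cos\Omega t\;x+\sin\Omega t\;p).$$

The preceding bound gives $\langle|h_i|^4\rangle\le C\varepsilon^2$ and $\langle|b_i|^4\rangle\le C/\varepsilon^2$. The trial function is $f=f_0+f_1+f_2$, where

$$f_0=p\cdot Ky,\qquad f_1=\int_0^\infty e^{-\nu t}\,\delta[Q(t)]\cdot b(t)\,dt.$$

The last part has the form

$$f_2=-p\cdot M_0\Omega y-\tfrac12p\cdot M_1p-\tfrac12x\cdot M_2x+\text{const},$$

with $M_0$ antisymmetric and $M_1,M_2$ symmetric. These matrices are chosen below, and the constant makes $\langle f_2\rangle=0$.

We have $\langle pf|u\rangle=(K\Omega^{-1}-M_0)\nabla_uW$, and the matrix here is antisymmetric. For any smooth $k(u)$, integration by parts then gives

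$$\langle k,\mathcal Lf\rangle=-\langle(p\cdot\nabla_uk)f\rangle=0.$$

So $J+\mathcal Lf$ has zero mean at fixed $u$. We may therefore subtract from each of its terms its own mean at fixed $u$. After this subtraction, two kinds of term have $\|\cdot\|_-^2\le CN$ and are negligible:

- (a) the average over the rotors depends only on $u$, and the variance over the rotors has mean at most $CN$;
- (b) the average over $p$ depends only on $u$, and the variance over $p$ has mean at most $C\varepsilon N$.

The drifts are $\mathcal Lp=-\Omega y+\Omega d^{\mathsf T}\delta Q-\gamma p$ and $\mathcal Ly=(1-d^{\mathsf T}\chi d)\Omega p$. They give

$$\mathcal Lf_0=\delta Q\cdot b(0)-p\cdot\gamma Kx-p\cdot Kd^{\mathsf T}\chi d\Omega p-\delta Q\cdot d\Omega Kd^{\mathsf T}m+p\cdot\gamma Kd^{\mathsf T}m. \tag{12}$$

The last two terms are of kinds (a) and (b), respectively.

On one rotor, $A$ acts as free rotation plus a torque term $h_i\cdot\mathcal T$. This motion preserves the conditional Gibbs distribution. Hence

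$$\mathcal L\,\delta[Q_i(t)]=(\partial_t-\nu)\delta[Q_i(t)]+\delta[(h_i\cdot\mathcal T)Q_i(t)]-\chi_i(t)(d\Omega p)_i,$$

where $\chi_i(t)=\operatorname{Cov}(Q_i(t),Q_i\,|\,u)$. By isotropy and the boundedness of $Q$, $\chi_i(t)=c(t)+O(|h_i|)$ uniformly in $t$. Integrating the total $t$-derivative gives

$$\begin{aligned}\mathcal Lf_1=-\delta Q\cdot b(0)+\int_0^\infty e^{-\nu t}\Bigl\{&\delta[(h\cdot\mathcal T)Q(t)]\cdot b(t)\\&+\delta[Q(t)]\cdot d\Omega K\sin\Omega t\,(\Omega d^{\mathsf T}Q-\gamma p)\\&-b(t)\cdot\chi(t)d\Omega p\Bigr\}dt.\end{aligned} \tag{13}$$

The three terms in braces are estimated as follows.

1. A change of the initial angular velocity displaces the axis at most linearly in time, so $|\mathcal TQ_i(t)|\le Ct$. The first term has variance at most $Ct^2\sum\langle|h_i|^2|b_i|^2\rangle\le Ct^2N$. After integration it is of kind (a).
2. The second term is also of kind (a). The part containing $\gamma p$ has variance at most $C\varepsilon N$. The other part is bilinear in bounded independent variables, with a matrix of bounded norm. Its variance is at most the sum of the one-molecule variances (the Efron–Stein inequality), and that sum is at most $CN$.
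3. In the third term, write $b=M'x+M''p$. Replacing $\chi(t)$ by $c(t)$ makes an error whose variance over $p$ is at most $C\varepsilon\sum|h_i|^2(|(M'x)_i|^2+\|M''\|^2)$. This has mean at most $C\varepsilon N$, so it is of kind (b).

The last estimate also allows $\chi$ to be replaced by 1 in (12). The part $p\cdot GQ$ of $J$ is of kind (b).

Define $\hat c(\omega)+i\hat s(\omega)=\int_0^\infty e^{(i\omega-\nu)t}c(t)\,dt$. Up to negligible terms,

$$J+\mathcal L(f_0+f_1)=p\cdot B_1x+p\cdot B_2p,$$

where

$$B_1=E-\gamma K-\Omega d^{\mathsf T}d\Omega K\hat c(\Omega),\qquad B_2=-\operatorname{sym}\bigl[Kd^{\mathsf T}d\Omega+\Omega d^{\mathsf T}d\Omega K\hat s(\Omega)\bigr].$$

These matrices are bounded and independent of $\varepsilon$. They satisfy $\operatorname{Im}(B_1)_{\kappa\kappa}=0$ and $(B_2)_{\kappa\kappa}=0$.

At those $q$ where all frequencies and their spacings exceed $\eta$, solve

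$$\tfrac12[M_0,\Phi]=B_2,\qquad \Omega M_2-M_1\Omega=B_1.$$

The off-diagonal equations require only division by $\omega_j^2-\omega_{j'}^2$. On the diagonal take $M_0=M_1=0$ and $M_2=B_1/\omega$. At all other $q$ put $M_0=M_1=M_2=0$.

Then $\mathcal Lf_2$ cancels both quadratic forms at the retained $q$. Its other terms contain a factor $d$ or $\gamma$ and are of kind (a) or (b), with constants depending on $\eta$. The omitted wave vectors form a fraction $\beta_\eta$ of the zone, and $\beta_\eta\to0$ as $\eta\to0$. They leave a remainder of squared norm at most $CN(\beta_\eta+\varepsilon)$, with zero average over $p$. Thus

$$\varepsilon\|J+\mathcal Lf\|_-^2/N\le C\beta_\eta+C_\eta\varepsilon.$$

Finally, $\langle xy^{\mathsf T}\rangle=1$, $\|J\|^2\le CN$, $\|f_1\|^2\le CN/\varepsilon$ and $\|f_2\|^2\le C_\eta N$. It follows that

$$\langle J,f\rangle=\sum v_\kappa\varphi_\kappa+O(N/\sqrt\varepsilon).$$

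Inequality (6), with $\varepsilon\to0$ and then $\eta\to0$, gives (11). ∎

*Growth with temperature.* For free rotation, $\nu\to0$, the rate in (11) becomes

$$\Gamma_\kappa=\frac{3\pi}{32}\,\frac{T_\kappa I\omega_\kappa^3}{k_BT^2}\exp\Bigl(-\frac{I\omega_\kappa^2}{8k_BT}\Bigr). \tag{14}$$

One factor $1/T$ is the Curie susceptibility. The other arises because faster rotation spreads a fixed spectral weight over a wider band. Let $\Lambda_0(T)$ be the infinite-volume expression (11) with this rate, for nonzero coupling.

**Corollary.**

1. *If $\gamma$ does not depend on $T$, then $\Lambda_0$ strictly increases for $k_BT\ge I\omega_{\max}^2/16$.*
2. *If $\gamma$ does not decrease with $T$, then $\Lambda_0/T^2$ does not increase.*
3. *Let $\gamma_\kappa=\lambda g_\kappa(T)$ with any temperature dependence, including the umklapp law $g\propto T$. Suppose that $1/T_\kappa$ is integrable over the zone and bounded for long acoustic waves. Then, for any $T_1$ and $T_2$,*

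$$\lim_{\lambda\to0}\Lambda_0(T_2)/\Lambda_0(T_1)=(T_2/T_1)^2.$$

*Proof.* The first two statements follow from

$$\partial\ln\Gamma_\kappa/\partial\ln T=-2+I\omega_\kappa^2/8k_BT.$$

For the third, the modes other than acoustic ones with $|q|<\eta$ contribute a bounded amount as $\lambda\to0$. For those acoustic modes the exponential in (14) is $1+O(\eta^2)$. Their contribution is therefore $T^2(1+O(\eta^2))$ times

$$\text{const}\int\frac{v_\kappa^2\,d^3q}{\lambda\tilde g_\kappa(T)+T_\kappa\omega_\kappa^3},$$

where $\tilde g$ is bounded between positive constants. This integral diverges as $\ln(1/\lambda)$. Replacing $\tilde g(T_1)$ by $\tilde g(T_2)$ changes it by at most $C\int\lambda q^2(\lambda+q^3)^{-2}dq=O(1)$. Let $\lambda\to0$ and then $\eta\to0$. ∎

By Theorem 3, each strict inequality $\Lambda_0(T_2)>\Lambda_0(T_1)$ holds also for the Kubo conductivity (4), once $\nu$ and then $\varepsilon$ are small enough.

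The correlations meanwhile vanish. For $i\ne j$,

$$\operatorname{Cov}(Q_i,Q_j)=\operatorname{Cov}(m_i,m_j)=O(\varepsilon),$$

whereas the relative growth of $\Lambda_0$ is independent of $\varepsilon$. The relative change of the sound velocity is also $O(\varepsilon)$. The growth thus survives when the causes proposed in [1,2] and in [3] are both absent.

*Solid nitrogen.* The following estimate applies (11) and (14) to the Debye model of [1]. It is an illustration and is not covered by the theorems.

The mean free path used in [1] corresponds to

$$\gamma=\frac{\omega}{\pi\alpha}\min\Bigl(1,\frac{\omega T}{\omega_DT_*}\Bigr).$$

The parameters given there yield $\alpha=1.8$, $\omega_D=1.28\times10^{13}$ s$^{-1}$ and $T_*=21.3$ K. Thus $\gamma/\omega\le0.18$ even for the «diffusive» modes.

Take a common value $T_\kappa=T_Q$ and $I=1.40\times10^{-39}$ g·cm$^2$. Then $T_r=I\omega_D^2/8k_B\approx208$ K. For $T>T_*$, integration to first order in $T_Q$ gives

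$$\frac\Lambda{\Lambda_{\min}}=1+\frac{T_*^2}{T^2}-\frac{3\pi^2\alpha}4\,\frac{T_Q}{T_r}\Bigl[a+e^{-a}-(1+b)e^{-b}\Bigr]. \tag{15}$$

Here $b=T_r/T$ and $a=bT_*^2/T^2$. The quantity $\Lambda_{\min}=\alpha k_B\omega_D^2/4\pi v$ is the classical lower limit, with $v$ the sound velocity.

The bracket increases with both $a$ and $b$, and both decrease on heating. The rotational deficit therefore shrinks monotonically throughout the $\beta$-phase.

Table 1. Magnitude of the last term in (15) for $T_Q=1$ K.

| $T$, K | 40 | 60 | 80 | 100 |
|---|---|---|---|---|
| Deficit in $\Lambda/\Lambda_{\min}$ | 0.107 | 0.060 | 0.048 | 0.040 |

A softening of only 2.5% at 40 K thus gives a recovery of about 7% of $\Lambda_{\min}$ between 40 and 100 K. This is comparable to the 10–12% by which the measured conductivity exceeds its lower limit [1].

It is not a fit. At this coupling the classical term $T_*^2/T^2$ falls by more than the deficit does. Quantum statistics, which counteracts that fall, is not included. Real $\beta$-N$_2$ also combines fast rotation with a direct quadrupole interaction, and for that combination only the bound (7) has been proved.

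**Conclusions**

For the translation-rotation model (1) with heat baths, the isochoric thermal conductivity obeys a lower bound that contains only single-molecule averages and holds at any interaction strength. For slow reorientation in the disordered phase this bound is asymptotically exact at arbitrary coupling, and correlations lower the rotational resistance. For weakly coupled free rotors, the conductivity grows with temperature when rotational scattering dominates, with $T^2$ as the optimal limiting law. This growth comes from the Curie susceptibility and the thermal acceleration of individual molecules. A rise of the isochoric conductivity is therefore not, by itself, evidence that rotational correlations are weakening.
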